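\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}_p}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Homology and subgroups of pro-$p$ limit groups]{Homology and subgroups of pro-$p$ limit groups without graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

An abstract limit group is a finitely generated subgroup of a group built from a free group by repeatedly extending centralizers. Kochloukova and Zalesskii \cite{KZ} carried out this construction with pro-$p$ groups and called the resulting class $\LL$ (the definition is recalled in Subsection \ref{sectionL}). They showed that its members have finite cohomological dimension and type $FP_\infty$, and that non-trivial elements have abelian centralizers.

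The finer results on $\LL$ have rested on a structure theorem of Snopce and Zalesskii \cite[Theorem B]{SZ}, which expresses a group in $\LL$ as the fundamental group of a finite graph of simpler pro-$p$ groups. That theorem is substantial. It depends on the description of virtually free pro-$p$ groups acting on trees in \cite{HZZ}, and on a limiting argument over quotients. It was used in \cite{SZ} to show that non-abelian groups in $\LL$ have negative Euler characteristic, and in \cite{KZ13} to prove the three theorems below.

Here we give short proofs of all three theorems that use neither the structure theorem nor its consequences. A group $G\in\LL$ is never decomposed. We apply the Mayer--Vietoris sequences of the ambient tower directly to $G$, and compute their terms one orbit at a time. Apart from standard cohomology and basic facts on amalgams, the only input is the list of properties from \cite{KZ} in Theorem \ref{basic}.

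Write $b_j(G)=\dim H_j(G,\F)=\dim H^j(G,\F)$. Thus $d(G)=b_1(G)$ is the minimal number of generators, $\df(G)=b_1(G)-b_2(G)$ is the deficiency, and $\chi(G)=\sum_j(-1)^jb_j(G)$. The first theorem describes the growth of these numbers. Its model for abstract limit groups is due to Bridson and Kochloukova \cite{BK}.

\medskip
\noindent{\bf Theorem A.} {\it Let $U_1\geq U_2\geq\cdots$ be open subgroups of a group $G\in\LL$, and suppose that $\bigcap_iU_i$ has cohomological dimension at most $2$.
\begin{itemize}
\item[(i)] For each $j\geq3$ we have $b_j(U_i)/[G:U_i]\to0$.
\item[(ii)] If $[G:U_i]\to\infty$, then $\df(U_i)/[G:U_i]\to-\chi(G)$.
\item[(iii)] If $[G:U_i]\to\infty$ and $\bigcap_iU_i=1$, then
$$b_2(U_i)/[G:U_i]\to0\quad\text{and}\quad b_1(U_i)/[G:U_i]\to-\chi(G).$$
\end{itemize}}

The proof in \cite{KZ13} is an induction through graphs of groups, as is the proof of the profinite variant in \cite{Gut}. We obtain (i) and (ii) from an exact formula for $b_j(U)$ when $j\geq3$, and (iii) by counting monomials in a commutative power series ring.

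The second theorem of \cite{KZ13} says that $d(U)>d(G)$ when $U$ has index $p$ in a non-abelian $G\in\LL$. It is proved there by a long case analysis of amalgams and HNN extensions. Weigel and Gutierrez \cite{WG} proved an analogue for the rational rank of abstract limit groups. We replace the case analysis by one diagram chase, which gives more.

\medskip
\noindent{\bf Theorem B.} {\it For every open subgroup $U$ of a group $G\in\LL$,
$$d(U)\geq d(G)-\chi(G)\,([G:U]-1).$$
If $G$ is non-abelian, then $\chi(G)\leq-1$, and so $d(U)>d(G)$ whenever $U\neq G$.}

\medskip
The third theorem, known as the core property, follows quickly from this inequality.

\medskip
\noindent{\bf Theorem C.} {\it Let $G$ be either a non-abelian group in $\LL$ or a free pro-$p$ product of two non-trivial pro-$p$ groups. If a finitely generated subgroup $H$ of $G$ contains a non-trivial normal subgroup of $G$, then $H$ is open.}

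\medskip
For abstract limit groups see \cite{BHMS}. The passage from linear growth of $d(U)$ to the core property is not new. It is \cite[Theorem 1.1]{GGK}, and the argument we reproduce goes back to Ab\'ert and Nikolov \cite[Proposition 13]{AN} and to Shusterman \cite{Sh}. For groups in $\LL$, however, the linear growth itself has until now been derived from \cite{SZ}.

Section \ref{two} contains the two propositions on which everything depends. The proof of Theorem A, in Section \ref{approx}, is independent of Sections \ref{sectionB} and \ref{core}.

\section{Preliminaries}

Subgroups are closed, and maps and cohomology are continuous.

\subsection{Pro-$p$ groups acting on profinite spaces}

Let a pro-$p$ group $K$ act on a profinite space $X$, and let $M$ be a discrete $p$-primary $K$-module. We give the group $\C(X,M)$ of continuous functions the diagonal action and put
$$H^j_K(X,M)=H^j(K,\C(X,M)).$$

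Let $R$ be the ring of locally constant $K$-invariant functions $X\to\mathbb Z$. The \emph{stalk} of an $R$-module $P$ at an orbit $O\subseteq X$ is $P_O=\varinjlim 1_YP$, where $Y$ runs over the invariant clopen sets containing $O$. The next lemma is the usual formalism of sheaves on the space of orbits; compare \cite{Mel}.

\begin{lemma}\label{stalks}
\begin{itemize}
\item[(a)] The functor $P\mapsto P_O$ is exact, and $P\to\prod_OP_O$ is injective. Hence a homomorphism that is onto on all stalks is onto.
\item[(b)] $P$ maps onto the sum of any finite set of its stalks. Hence $P\cong\bigoplus_OP_O$ if only finitely many stalks are non-zero.
\item[(c)] If $\pi:E\to X$ is a map of profinite $K$-spaces and $S\leq K$, then the stalk of $H^j_S(E,M)$ at $O$ is $H^j_S(\pi^{-1}O,M)$. In particular, evaluation at $x$ identifies the stalk of $H^j_K(X,M)$ at $Kx$ with $H^j(K_x,M)$.
\end{itemize}
\end{lemma}

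\begin{proof}
A direct limit of the exact functors $P\mapsto 1_YP$ is exact. If $u\in P$ vanishes in every stalk, then $X$ is covered by finitely many $Y$ with $1_Yu=0$, so $u=0$. This proves (a). Finitely many orbits have disjoint invariant clopen neighbourhoods, which gives (b). For (c), note that $\varinjlim\C(\pi^{-1}Y,M)=\C(\pi^{-1}O,M)$ and that cohomology commutes with direct limits. The last assertion is Shapiro's lemma.
\end{proof}

Thus $H^j_K(X,M)=0$ for $j\geq1$ if the action is free, and for $j\geq2$ if all stabilizers are trivial or isomorphic to $\Z$.

\subsection{The class $\LL$ and its Mayer--Vietoris sequences}\label{sectionL}

Following \cite{KZ}, begin with a free pro-$p$ group of finite rank. Repeatedly replace the current group $\Gamma'$ by $\Gamma'\amalg_C(C\times B)$, where $C$ is a self-centralized procyclic subgroup of $\Gamma'$ and $B$ is free abelian pro-$p$ of finite rank. The class $\LL$ consists of the finitely generated subgroups of the groups so obtained.

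The initial free group is itself obtained from the trivial group by steps with $C=1$ and $B=\Z$. So each $G\in\LL$ lies in the top group of a tower
$$1=\Gamma_0\leq\Gamma_1\leq\dots\leq\Gamma_n=\Gamma,\qquad \Gamma_r=\Gamma_{r-1}\amalg_{C_r}A_r,\qquad A_r=C_r\times B_r,$$
in which every $\Gamma_r$ belongs to $\LL$, and $C_r$ is trivial or self-centralized procyclic in $\Gamma_{r-1}$. We fix such a tower. The natural map
$$\theta_r:\Gamma_r\to\Gamma_{r-1}\times B_r$$
is injective on $\Gamma_{r-1}$ and on $A_r$.

\begin{theorem}[{\cite[Lemma 3.1, Corollary 4.4, Theorem 5.1, Corollary 5.4]{KZ}}]\label{basic}
Let $G\in\LL$. Then $G$ has finite cohomological dimension, hence is torsion-free, and has type $FP_\infty$. The normalizer of a non-trivial procyclic subgroup equals its centralizer and is abelian. If $G$ is virtually abelian, then it is abelian.
\end{theorem}

In particular $\chi(G)$ is defined, and $\chi(U)=[G:U]\chi(G)$ for open $U\leq G$.

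\begin{lemma}\label{malnormal}
An abelian subgroup $S\leq\Gamma_{r-1}$ acts on $\Gamma_{r-1}/C_r$ either freely, or with one fixed point and freely on its complement.
\end{lemma}

\begin{proof}
Suppose that $1\neq s\in S$ fixes $gC_r$. The centralizer of $s$ in $\Gamma_{r-1}$ is abelian and contains the self-centralized group $gC_rg^{-1}$, so the two are equal. Hence all of $S$ fixes $gC_r$. If $hC_r$ also has non-trivial stabilizer, then it too is fixed by $S$, so $hC_rh^{-1}$ is the centralizer of $s$ as well. Then $g^{-1}h$ normalizes $C_r$, and so lies in $C_r$.
\end{proof}

The standard graph of a proper amalgam is a pro-$p$ tree \cite[Section 4]{RZ}. In dual form, this says that
\begin{equation}\label{tree}
0\to M\to\C(\Gamma_r/\Gamma_{r-1},M)\oplus\C(\Gamma_r/A_r,M)\to\C(\Gamma_r/C_r,M)\to0
\end{equation}
is exact for $M=\F$. It is then exact for every $p$-primary abelian group $M$, because $\C(X,-)$ is exact and commutes with direct limits. Coinducing from $\Gamma_r$ to $\Gamma$ gives the exact sequence
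$$0\to\C(\Gamma/\Gamma_r,M)\to\C(\Gamma/\Gamma_{r-1},M)\oplus\C(\Gamma/A_r,M)\to\C(\Gamma/C_r,M)\to0,$$
whose maps are, up to sign, pull-backs along the projections. If $K\leq\Gamma$ and $M$ is a $K$-module, these maps are $K$-equivariant. Omitting $M$ from the notation, we obtain the long exact sequence
\begin{equation}\label{MV}
H^{j-1}_K(\Gamma/C_r)\to H^j_K(\Gamma/\Gamma_r)\to H^j_K(\Gamma/\Gamma_{r-1})\oplus H^j_K(\Gamma/A_r)\to H^j_K(\Gamma/C_r).
\end{equation}
At the two ends of the tower we have $H^j_K(\Gamma/\Gamma_n)=H^j(K,M)$, and $H^j_K(\Gamma/\Gamma_0)=0$ for $j\geq1$.

\section{Abelian subgroups and a free normal subgroup}\label{two}

We first show that finitely many abelian subgroups account for all cohomology above degree two. The finiteness is akin to \cite[Theorem C(4)]{SZ}, but here it comes directly from $b_2(G)<\infty$.

\begin{proposition}\label{abelian}
Let $G\in\LL$. There are subgroups $S_1,\dots,S_m$ of $G$, with $S_t\cong\Z^{s_t}$ and $s_t\geq2$, such that for every finite $\F[[G]]$-module $M$ the restriction map
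$$H^j(G,M)\to\bigoplus_{t=1}^mH^j(S_t,M)$$
is surjective for $j=2$ and bijective for $j\geq3$.
\end{proposition}

\begin{proof}
We have $H^j_G(\Gamma/C_r,M)=0$ for $j\geq2$. Let $\Omega$ be the disjoint union of the spaces $\Gamma/A_r$. Applying \eqref{MV} for $r=n,\dots,1$ shows that the natural map $H^j(G,M)\to H^j_G(\Omega,M)$ is surjective for $j=2$ and bijective for $j\geq3$.

In particular $H^2_G(\Omega,\F)$ is finite. By Lemma \ref{stalks}(b), only finitely many of its stalks $H^2(G_x,\F)$ are non-zero. Each $G_x$ is free abelian of finite rank, so only finitely many orbits have stabilizers of rank at least $2$. Let $S_1,\dots,S_m$ be stabilizers of one point from each of these orbits. For any $M$ and any $j\geq2$, the stalks of $H^j_G(\Omega,M)$ at the remaining orbits vanish. Hence $H^j_G(\Omega,M)=\bigoplus_tH^j(S_t,M)$.
\end{proof}

For an open subgroup $U\leq G$, let $o_t(U)$ be the number of orbits of $S_t$ on $G/U$. Take $M=\C(G/U,\F)$. Open subgroups of $S_t$ are isomorphic to $S_t$, so Shapiro's lemma gives
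\begin{equation}\label{shapiro}
\dim H^j(G,M)=b_j(U),\qquad\dim H^j(S_t,M)=\binom{s_t}{j}o_t(U).
\end{equation}
Therefore
\begin{equation}\label{betti}
b_j(U)=\sum_{t=1}^m\binom{s_t}{j}o_t(U)\qquad\text{for }j\geq3.
\end{equation}

By \cite[Proposition 4.3]{KZ}, groups in $\LL$ have a free normal subgroup with poly-procyclic quotient. The next result is a variant of this. Passing to an open subgroup makes the quotient abelian, so that only commutative algebra will be needed.

\begin{proposition}\label{kernel}
There are normal subgroups $L\leq W$ of $\Gamma$ such that $W$ is open, $W/L$ is free abelian pro-$p$ of finite rank, and $L\cap A_r=1$ for all $r$.
\end{proposition}

\begin{proof}
We claim that for each $1\neq c\in\Gamma_r$ there are an open subgroup $V\leq\Gamma_r$ and a homomorphism $V\to\Z$ that is injective on $V\cap Z$, where $Z=\overline{\langle c\rangle}$.

We use induction on $r$. If $\theta_r(c)\neq1$, pull back a suitable homomorphism from $B_r$ or from an open subgroup of $\Gamma_{r-1}$. If $\theta_r(c)=1$, then $Z$ acts freely on $\Gamma_r/\Gamma_{r-1}$ and on $\Gamma_r/A_r$. Put $E=\Gamma_r/C_r$ and $M=\mathbb Q_p/\Z$, with trivial action. The connecting map $\delta:\C(E,M)^Z\to\Hom(Z,M)$ of \eqref{tree} is then onto. Choose $f$ with $\delta f\neq0$, and let $V\geq Z$ be the stabilizer of $f$ in $\Gamma_r$, which is open. The group $\C(E,M)^V=\C(V\backslash E,M)$ is divisible, and so is its image in $\Hom(V,M)$ under the connecting map for $V$. The characters in this image therefore kill the torsion of $V^{ab}$, and one of them extends $\delta f$. So $c$ has infinite order in the finitely generated $\Z$-module $V^{ab}$. The claim follows.

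Apply the claim in $\Gamma=\Gamma_n$ to a generator of each non-trivial $C_r$. Let $W$ be an open normal subgroup of $\Gamma$ contained in all the resulting groups $V$, and let $L$ be the kernel of $W\to W^{ab}/\text{torsion}$. Then $L$ is normal in $\Gamma$, and $L\cap C_r=1$. The maps $\theta_n,\dots,\theta_r$ yield a homomorphism $\Gamma\to B_r$ whose kernel meets $A_r$ in $C_r$. It kills $L$, so $L\cap A_r=L\cap C_r=1$.
\end{proof}

For a finitely generated subgroup $G\leq W$ we write
\begin{equation}\label{notation}
N=G\cap L,\qquad Q=G/N\cong\Z^\ell,\qquad\Lambda=\F[[Q]]=\F[[x_1,\dots,x_\ell]],
\end{equation}
where the elements $1+x_i$ form a basis of $Q$. The ring $\Lambda$ is a Noetherian domain.

\begin{cor}\label{rank}
The group $N$ is free pro-$p$. If $\ell\geq1$, then $H_1(N,\F)$ is a finitely generated $\Lambda$-module of rank $-\chi(G)$.
\end{cor}

\begin{proof}
The group $N$ acts freely on $\Gamma/A_r$ and on $\Gamma/C_r$. So \eqref{MV} gives $H^2(N,\F)\cong H^2_N(\Gamma/\Gamma_0,\F)=0$, and $N$ is free.

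Let $F_*$ be a finite resolution of $\F$ by finitely generated free $\F[[G]]$-modules. Its $N$-coinvariants form a complex of free $\Lambda$-modules of the same ranks, with homology $H_*(N,\F)$. Hence the modules $H_j(N,\F)$ are finitely generated, and the alternating sum of their ranks is $\chi(G)$. They vanish for $j\geq2$, and $H_0(N,\F)=\F$ has rank $0$ when $\ell\geq1$.
\end{proof}

\section{Proof of Theorem B}\label{sectionB}

We begin with a direct proof of the strict inequality in \cite[Theorem C(1)]{SZ}.

\begin{theorem}\label{negative}
If $G\in\LL$ is non-abelian, then $\chi(G)<0$.
\end{theorem}

\begin{proof}
The open subgroup $G\cap W$ is non-abelian by Theorem \ref{basic}. So we may assume that $G\leq W$ and use the notation \eqref{notation}. Note that $N\neq1$. If $\ell=0$, then $G$ is free and $\chi(G)=1-d(G)<0$. Suppose that $\ell\geq1$.

Call a $\Lambda$-module $D$ divisible if $\lambda D=D$ for all $0\neq\lambda\in\Lambda$. It suffices to find a non-zero divisible quotient of $H^1(N,\F)$. Indeed, its dual is a non-zero torsion-free submodule of $H_1(N,\F)$, and Corollary \ref{rank} then applies.

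Take coefficients in $\F$. As $N$ acts freely on $\Gamma/A_r$ and $\Gamma/C_r$, the sequences \eqref{MV} give surjections of $\Lambda$-modules
$$0\neq H^1(N,\F)=H^1_N(\Gamma/\Gamma_n)\to H^1_N(\Gamma/\Gamma_{n-1})\to\dots\to H^1_N(\Gamma/\Gamma_0)=0.$$
Let $r$ be least with $H^1_N(\Gamma/\Gamma_r)\neq0$. Put $E=\Gamma/C_r$ and $X=\Gamma/\Gamma_{r-1}$, and let $\pi:E\to X$ be the projection. Since $H^1_N(X)=0$, \eqref{MV} shows that $H^1_N(\Gamma/\Gamma_r)$ is a quotient of
$$D=\C(E,\F)^N/\pi^*\C(X,\F)^N.$$
We prove that $D$ is divisible.

For every $x\in X$, the stalk $H^1(N_x,\F)$ of $H^1_N(X)$ vanishes. So $N_x=1$, and $G_x$ embeds in $Q$ and is abelian. Lemma \ref{malnormal} therefore applies to the action of $G_x$ on $\pi^{-1}(x)$, and it gives the following.
\begin{itemize}
\item[$(*)$] For each $G$-orbit $O\subseteq X$, the set $\pi^{-1}O$ contains at most one non-free $G$-orbit $O'$, and if it does, $\pi$ maps $O'$ bijectively onto $O$.
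\end{itemize}
Fix $0\neq\lambda\in\Lambda$. For a profinite $G$-space $Y$ put
$$P(Y)=\C(Y,\F)^N/\lambda\,\C(Y,\F)^N.$$
We must show that $\pi^*:P(X)\to P(E)$ is onto. By Lemma \ref{stalks}(a) and (c), it is enough to show that $P(O)\to P(\pi^{-1}O)$ is onto for each $G$-orbit $O\subseteq X$.

If $Y$ is a single free orbit, then $\C(Y,\F)^N\cong\C(Q,\F)$ is dual to the domain $\Lambda$, and so $P(Y)=0$. Now apply Lemma \ref{stalks} to the $G$-space $\pi^{-1}O$. By $(*)$, either $P(\pi^{-1}O)=0$, or restriction is an isomorphism $P(\pi^{-1}O)\to P(O')$. In the second case the composite $P(O)\to P(\pi^{-1}O)\to P(O')$ is an isomorphism, again by $(*)$. In both cases $P(O)\to P(\pi^{-1}O)$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $S_1,\dots,S_m$ be as in Proposition \ref{abelian}. For a finite $\F[[G]]$-module $M$, let $\kappa(M)$ be the kernel of the surjection $H^2(G,M)\to\bigoplus_tH^2(S_t,M)$. Take $M=\C(G/U,\F)$. Since $\sum_{j\geq2}(-1)^j\binom sj=s-1$ for $s\geq1$, Proposition \ref{abelian} and \eqref{shapiro} give
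\begin{equation}\label{formula}
d(U)+\chi(U)=1+\dim\kappa(M)+\sum_{t=1}^m(s_t-1)\,o_t(U).
\end{equation}

Summing the values of a function gives an exact sequence $0\to M'\to M\to\F\to0$. We claim that $\kappa(M)\to\kappa(\F)$ is onto. Let $\alpha\in\kappa(\F)$. Its image in $H^3(G,M')$ restricts to zero on every $S_t$, so it is zero by Proposition \ref{abelian}. Hence $\alpha$ lifts to some $\tilde\alpha\in H^2(G,M)$. The restriction of $\tilde\alpha$ to $S_t$ maps to zero in $H^2(S_t,\F)$, so it comes from some $\gamma_t\in H^2(S_t,M')$. By Proposition \ref{abelian} there is $\gamma\in H^2(G,M')$ that restricts to $\gamma_t$ for all $t$. Subtracting the image of $\gamma$ from $\tilde\alpha$ gives a lift of $\alpha$ in $\kappa(M)$.

Thus $\dim\kappa(M)\geq\dim\kappa(\F)$, and clearly $o_t(U)\geq1=o_t(G)$. Comparing \eqref{formula} for $U$ and for $G$, we get
\begin{equation}\label{monotone}
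d(U)+[G:U]\chi(G)\geq d(G)+\chi(G)\geq1.
\end{equation}
This gives the required inequality. The rest is Theorem \ref{negative}, as $\chi(G)$ is an integer.
\end{proof}

\noindent{\bf Remark.} Equality holds in Theorem B for free pro-$p$ groups and for abelian groups in $\LL$.

\section{The core property}\label{core}

The following lemma records the index bound given by the argument of \cite{AN,Sh}; see also the second proof of \cite[Theorem 1.1]{GGK}.

\begin{lemma}\label{index}
Let $G$ be a finitely generated pro-$p$ group, and let $c>0$ satisfy $d(U)\geq c\,[G:U]$ for all open $U\leq G$. If a finitely generated subgroup $H$ contains an infinite normal subgroup $N$ of $G$, then $[G:H]\leq d(H)/c$.
\end{lemma}

\begin{proof}
Let $U$ be open and normal in $G$. Then $U$ is generated by $U\cap H$ together with lifts of generators of $U/(U\cap N)\cong UN/N$. Schreier's inequality gives
$$d(U)\leq d(H)[H:U\cap H]+d(G)[G:UN].$$
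Dividing by $[G:U]$, we obtain
$$c\leq\frac{d(H)}{[G:UH]}+\frac{d(G)}{[UN:U]}.$$
As $U$ shrinks, $[UN:U]$ tends to infinity and $[G:UH]$ tends to $[G:H]$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $1\neq N\leq H$, with $N$ normal in $G$. Suppose first that $G\in\LL$ is non-abelian. Then $N$ is infinite, since $G$ is torsion-free. By \eqref{monotone} and Theorem \ref{negative}, the lemma applies with $c=-\chi(G)$.

Now let $G=G_1\amalg G_2$, where the factors are non-trivial but need not be finitely generated. In such a product every finite subgroup is conjugate into a factor, and distinct conjugates of a factor meet trivially \cite[Section 4]{RZ}. So non-trivial normal subgroups are infinite. If both factors have order $2$, then $G$ is virtually $\mathbb Z_2$, and $N$ is open.

Otherwise, every finite quotient of $G$ factors through a group $\bar G=\bar G_1\amalg\bar G_2$ in which $N$ has non-trivial image, where $\bar G_1$ and $\bar G_2$ are finite quotients of the factors, of orders $a,b\geq2$ with $ab>4$. The kernel $F$ of $\bar G\to\bar G_1\times\bar G_2$ is free of rank $(a-1)(b-1)$. For open $U\leq\bar G$, Schreier's formula and inequality give
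$$d(U)\geq\frac{d(U\cap F)-1}{[U:U\cap F]}=\Bigl(1-\frac1a-\frac1b\Bigr)[\bar G:U]\geq\frac14\,[\bar G:U],$$
because $a$ and $b$ are powers of $p$. The image of $N$ in $\bar G$ is infinite, so by Lemma \ref{index} the image of $H$ has index at most $4d(H)$. The same bound then holds in every finite quotient of $G$, and hence $[G:H]\leq4d(H)$.
\end{proof}

\section{Approximation of homology}\label{approx}

Part (iii) of Theorem A requires one more estimate. It is an elementary case of the growth estimates for modules over Iwasawa algebras that originate with Harris; see \cite{BLLS}.

\begin{lemma}\label{gradient}
For $G\in\LL$ we have $\inf_V(d(V)-1)/[G:V]\leq-\chi(G)$, where $V$ runs over the open subgroups of $G$.
\end{lemma}

\begin{proof}
Since $\chi$ is multiplicative in the index, we may assume that $G\leq W$ and use the notation \eqref{notation}. If $\ell=0$, then $G$ is free and we take $V=G$. Suppose that $\ell\geq1$, and put $P=H_1(N,\F)$ and $\beta=-\chi(G)$. By Corollary \ref{rank} there is a map $\Lambda^\beta\to P$ whose cokernel is a quotient of $(\Lambda/\lambda\Lambda)^s$, for some $s$ and some $\lambda\neq0$.

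For a power $q$ of $p$, let $V$ be the preimage in $G$ of $Q^q$, and let $I=(x_1^q,\dots,x_\ell^q)$. Then $[G:V]=q^\ell$, and the module of $V$-coinvariants of $P$ is $P/IP$. Hence
$$d(V)\leq\ell+\dim P/IP\leq\ell+\beta q^\ell+s\dim\Lambda/(I+\lambda\Lambda).$$
Let $x^a=x_1^{a_1}\cdots x_\ell^{a_\ell}$ be the lexicographically least monomial occurring in $\lambda$, and take $q>\max_ia_i$. The elements $x^b\lambda$ with $0\leq b_i<q-a_i$ have distinct least monomials $x^{a+b}$, none of which lies in $I$. They are therefore linearly independent modulo $I$, and
$$\dim\Lambda/(I+\lambda\Lambda)\leq q^\ell-\prod_i(q-a_i)=O(q^{\ell-1}).$$
Divide the bound for $d(V)$ by $q^\ell$ and let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem A]
(i) By \eqref{betti}, it suffices to show that $o_t(U_i)/[G:U_i]\to0$ whenever $s_t\geq3$. Fix a power $q$ of $p$. The sets
$$Y_i=\{g\in G: S_t^q\leq gU_ig^{-1}\}$$
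are closed and decreasing. Their intersection is empty, because $S_t^q\cong\Z^{s_t}$ does not embed in a group of cohomological dimension at most $2$. By compactness, $Y_i$ is empty for large $i$. Every subgroup of index at most $q$ in $S_t$ contains $S_t^q$. So for large $i$, every orbit of $S_t$ on $G/U_i$ has more than $q$ points, and $o_t(U_i)/[G:U_i]<1/q$.

(ii) Divide the identity
$$[G:U_i]\chi(G)=1-\df(U_i)+\sum_{j=3}^{\operatorname{cd}G}(-1)^jb_j(U_i)$$
by $[G:U_i]$ and apply (i).

(iii) By compactness, every open subgroup $V$ contains $U_i$ for all large $i$. Schreier's inequality then gives $(d(U_i)-1)/[G:U_i]\leq(d(V)-1)/[G:V]$. So Lemma \ref{gradient} yields
$$\limsup_i\,b_1(U_i)/[G:U_i]\leq-\chi(G).$$
On the other hand, $b_1(U_i)=\df(U_i)+b_2(U_i)$, where $b_2(U_i)\geq0$ and $\df(U_i)/[G:U_i]\to-\chi(G)$ by (ii). Both limits follow.
\end{proof}

\end{document}
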